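\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\Sreg}{S_{\mathrm{reg}}}
\newcommand{\Freg}{\mathcal{F}_{\mathrm{reg}}}

\title[Slice coordinates and an abstract integrable system]{Slice coordinates and the abstract integrable system on $G\times S_{\mathrm{reg}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

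\begin{abstract}
Let $G$ be a complex semisimple Lie group and $\Sreg$ a regular Slodowy slice in its Lie algebra. Crooks and Rayan proved that $G\times\Sreg$ carries a canonical abstract integrable system of rank $\rk(G)$. We give a short proof that checks the definition directly: the affine coordinates on $\Sreg$ are global first integrals, and their Hamiltonian vector fields frame the foliation. The proof uses neither Kostant's section theorem, nor invariant polynomials, nor Poisson brackets, and it also shows that $G\times\Sreg$ is symplectic.
\end{abstract}

\maketitle

\section{Introduction}

In a noncommutative integrable system, the invariant submanifolds are isotropic but need not be Lagrangian. Fernandes, Laurent-Gengoux, and Vanhaecke \cite[Def.~2.6]{FLV} gave a version of this notion that refers only to the foliation by these submanifolds. We use its holomorphic form \cite[Def.~2]{CR}. A \emph{first integral} of a foliation will mean a holomorphic function, possibly only locally defined, whose differential vanishes along the leaves.

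\begin{definition}\label{def:AIS}
Let $\mathcal{F}$ be a holomorphic foliation with $r$-dimensional leaves on a holomorphic symplectic manifold $X$. The pair $(X,\mathcal{F})$ is an \emph{abstract integrable system of rank $r$} if, near every point, $T\mathcal{F}$ is spanned by the Hamiltonian vector fields of some first integrals of $\mathcal{F}$.
\end{definition}

Crooks and Rayan \cite{CR} attached such a system to each complex semisimple group $G$. Its phase space is the product of $G$ with a regular Slodowy slice $\Sreg$ in the Lie algebra $\g$, a hyperk\"ahler manifold by work of Bielawski \cite{Bielawski}. Its leaves are the connected components of the fibres of
\begin{equation}\label{eq:Phi}
\Phi:G\times\Sreg\rightarrow\g,\qquad (g,x)\mapsto-\Ad_{g^{-1}}(x).
\end{equation}
Their main result \cite[Thm.~13]{CR} is that these components form a foliation $\Freg$, and that $(G\times\Sreg,\Freg)$ is an abstract integrable system of rank $\rk(G)$. Our purpose is to give a simpler proof.

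The argument in \cite{CR} takes the symplectic structure from Bielawski's theorem. It uses Kostant's theorem \cite{Kostant}, that $\Sreg$ consists of regular elements and meets each regular orbit transversally in exactly one point, to show that $\Phi$ is a submersion and to determine its fibres. The fibres are then checked to be isotropic. Separately, $\Phi$ is identified with a moment map, so that it is Poisson and first integrals are closed under the Poisson bracket. Finally, a holomorphic version of \cite[Prop.~2.18(2)]{FLV} supplies the local functions in Definition~\ref{def:AIS}, by integrating an auxiliary distribution.

We are not aware of a different proof in the literature; the sequel \cite{CrooksEquivariant} quotes the result from \cite{CR}. Known results do allow some steps to be replaced. The symplectic structure can be deduced from the fact that Slodowy slices are Poisson transversals (see \cite{GanGinzburg} and \cite[Sect.~4]{CGPT}). Isotropy can be deduced from the dimension count in \cite[Thm.~14]{CR}, which leaves the last two steps above in place. One can also take the Hamiltonians to be invariant polynomials composed with $\Phi$, as in \cite[Sect.~4.1]{CR}, at the cost of invoking Chevalley's theorem and Kostant's criterion for the independence of their differentials.

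We take the Hamiltonians to be the affine coordinates on $\Sreg$, which are independent everywhere for trivial reasons. The whole proof then consists of an induction on $\mathfrak{sl}_2(\mathbb{C})$-weights and a comparison of two formulas on one tangent space. None of the results mentioned in the last two paragraphs is needed.

\subsection{Structure and statement of results}
Section~\ref{sec:background} fixes notation and proves the one fact that we need about the slice: for $x\in\Sreg$, the subspaces $T_x\Sreg$ and $[x,\g]$ are complementary in $\g$ (Lemma~\ref{lem:split}). In Section~\ref{sec:main} we let $D$ be the tangent space to the factor $G$, and show that its orthogonal with respect to the canonical $2$-form $\omega$ satisfies
\[
D^{\omega}=\ker(d\Phi)\subseteq D
\]
(Proposition~\ref{prop:main}). The inclusion says that the slice coordinates are first integrals, and the equality says that their Hamiltonian vector fields span $T\Freg$. This is Theorem~\ref{thm:main}, which is the theorem of Crooks and Rayan with globally defined Hamiltonians. Two supplements follow. Corollary~\ref{cor:flows} gives the flows and leaves, and Theorem~\ref{thm:general} recovers the extension \cite[Thm.~14]{CR} to other moment maps. We do not revisit the remaining results of \cite{CR}, on the image of $\Phi$, its full fibres, and traditional integrable systems.

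The ingredients of our proof are classical. Lemma~\ref{lem:split} is the infinitesimal part of Kostant's theorem, and the induction proving it is of the kind used in Drinfeld--Sokolov gauge fixing \cite{DS}. The equality $D^\omega=\ker(d\Phi)$ is a case of the standard description of the kernel of a moment map's differential. Playing invariant functions against a moment map is the idea behind dual pairs \cite{Weinstein} and multiplicity-free spaces \cite{GS}, and it was applied to noncommutative integrability by Bolsinov and Jovanovi\'c \cite{BJ}. Our contribution is the observation that these pointwise facts already prove the theorem.

\section{Background}\label{sec:background}

\subsection{Lie-theoretic conventions}
Throughout, $G$ is a connected complex semisimple Lie group of dimension $n$ and rank $r$. It need not be simply-connected. The Killing form $\langle\cdot,\cdot\rangle$ on its Lie algebra $\g$ is symmetric, nondegenerate, and invariant. We write $Z_\g(x):=\ker(\ad_x)$ for $x\in\g$, and call $x$ \emph{regular} if $\dim Z_\g(x)=r$. The set $\greg$ of regular elements is dense, since a generic element has a Cartan subalgebra as its centralizer. Lower semicontinuity of the rank of $\ad_x$ then gives
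\begin{equation}\label{eq:bound}
\dim\,[x,\g]\leq n-r\qquad\text{for all }x\in\g.
\end{equation}

\subsection{The regular Slodowy slice}
Fix $\xi,h,\eta\in\g$ with $[\xi,\eta]=h$, $[h,\xi]=2\xi$, $[h,\eta]=-2\eta$, and $\xi,\eta\in\greg$. Set
\[
V:=Z_\g(\eta),\qquad \Sreg:=\xi+V,
\]
so that $\dim V=r$. Let $\g_k$ be the $k$-eigenspace of $\ad_h$. By the representation theory of $\mathfrak{sl}_2(\mathbb{C})$ \cite[Sect.~7.2]{Humphreys}, $\g$ is a direct sum of irreducible modules for our triple. Each has a basis $v,\ad_\xi(v),\ldots,\ad_\xi^m(v)$, where $v\in\g_{-m}$ spans the kernel of $\ad_\eta$ in that module. Hence
\begin{equation}\label{eq:sl2}
\g=\bigoplus_{k\in\mathbb{Z}}\g_k,\qquad V\subseteq\bigoplus_{k\leq0}\g_k,\qquad \g_k\subseteq V+[\xi,\g_{k-2}].
\end{equation}

\begin{lemma}\label{lem:split}
For every $x\in\Sreg$, we have $\g=V\oplus[x,\g]$.
\end{lemma}

\begin{proof}
We show that $\g_k\subseteq V+[x,\g]$ by induction on $k$, starting from $\g_k=0$ for $k\ll0$. Since $x-\xi\in V$, \eqref{eq:sl2} gives
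\[
\g_k\;\subseteq\;V+[x,\g_{k-2}]+[x-\xi,\g_{k-2}]\;\subseteq\;V+[x,\g]+\bigoplus_{j\leq k-2}\g_j,
\]
which is the inductive step. Thus $\g=V+[x,\g]$. The sum is direct because $\dim V+\dim\,[x,\g]\leq n$ by \eqref{eq:bound}.
\end{proof}

\subsection{The manifold $G\times\Sreg$ and its $2$-form}
We identify the tangent space of $G\times\Sreg$ at $(g,x)$ with $\g\oplus V$, letting $(y,z)$ stand for the velocity at $t=0$ of the curve
\begin{equation}\label{eq:curve}
t\mapsto(\exp(ty)g,\;x+tz).
\end{equation}
The right trivialization and the Killing form embed $G\times\Sreg$ in $T^*G$, and the tautological $1$-form restricts to $\theta(y,z)=\langle x,y\rangle$. By the Maurer--Cartan equation, the closed holomorphic $2$-form $\omega:=-d\theta$ is given at $(g,x)$ by
\begin{equation}\label{eq:omega}
\omega\big((y_1,z_1),(y_2,z_2)\big)=\langle y_1,z_2\rangle-\langle y_2,z_1\rangle-\langle x,[y_1,y_2]\rangle.
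\end{equation}
This is the form used in \cite[Sect.~2.3]{CR}, and it is the only part of the hyperk\"ahler structure that enters the theorem. We do not assume that it is nondegenerate.

\section{The canonical abstract integrable system}\label{sec:main}

\subsection{The map $\Phi$ and its differential}
Fix $(g,x)\in G\times\Sreg$, and consider the following subspaces of the tangent space $\g\oplus V$:
\[
D:=\g\oplus0,\qquad D^\omega:=\{u:\omega(D,u)=0\},\qquad K:=\ker(d\Phi).
\]

\begin{proposition}\label{prop:main}
At every point of $G\times\Sreg$,
\begin{itemize}
\item[(i)] $d\Phi$ is surjective,
\item[(ii)] $D^\omega=K\subseteq D$, and
\item[(iii)] $\omega$ is nondegenerate.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a\in\g$ and $(y,z)\in\g\oplus V$. Differentiating \eqref{eq:Phi} along \eqref{eq:curve}, and using $-\langle x,[a,y]\rangle=\langle a,[x,y]\rangle$ in \eqref{eq:omega}, we obtain
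\begin{align}
d\Phi(y,z)&=-\Ad_{g^{-1}}\big(z+[x,y]\big),\label{eq:A}\\
\omega\big((a,0),(y,z)\big)&=\big\langle a,\,z+[x,y]\big\rangle.\label{eq:B}
\end{align}
By Lemma~\ref{lem:split}, the expression $z+[x,y]$ takes every value in $\g$, which proves (i). Both $K$ and $D^\omega$ are cut out by the equation $z+[x,y]=0$, and this equation forces $z=0$ because the sum in Lemma~\ref{lem:split} is direct. This proves (ii). Finally, a vector in the kernel of $\omega$ lies in $D^\omega\subseteq D$, and so has the form $(a,0)$. Then \eqref{eq:B} gives $\langle a,\g\rangle=0$, whence $a=0$.
\end{proof}

\subsection{The abstract integrable system}
By Proposition~\ref{prop:main}, the $(n+r)$-dimensional manifold $G\times\Sreg$ is holomorphic symplectic and $\Phi$ is a submersion. The connected components of the fibres of $\Phi$ therefore form an $r$-dimensional holomorphic foliation $\Freg$, whose tangent spaces are the subspaces $K$. We define the Hamiltonian vector field $H_f$ of a function $f$ by $\omega(H_f,\cdot)=df$. Choose a basis $\lambda_1,\ldots,\lambda_r$ of $V^*$, and define the \emph{slice coordinates}
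\[
p_i:G\times\Sreg\rightarrow\mathbb{C},\qquad p_i(g,x):=\lambda_i(x-\xi).
\]

\begin{theorem}\label{thm:main}
The functions $p_1,\ldots,p_r$ are first integrals of $\Freg$, and their Hamiltonian vector fields form a basis of $T\Freg$ at every point. In particular, $(G\times\Sreg,\Freg)$ is an abstract integrable system of rank $\rk(G)$.
\end{theorem}

\begin{proof}
At each point, $dp_1,\ldots,dp_r$ form a basis of the annihilator of $D$. Since $K\subseteq D$, they vanish on $K$, so the $p_i$ are first integrals. The isomorphism $u\mapsto\omega(u,\cdot)$ carries $D^\omega$ onto the annihilator of $D$, so $H_{p_1},\ldots,H_{p_r}$ form a basis of $D^\omega=K$.
\end{proof}

\begin{remark}
If one takes the nondegeneracy of $\omega$ as given, as is done in \cite{CR}, then even Lemma~\ref{lem:split} can be omitted. Indeed, \eqref{eq:A} and \eqref{eq:B} give $K=D^\omega$, which then has dimension $r$, so $\Phi$ is a submersion. By \eqref{eq:A}, $K$ contains $Z_\g(x)\oplus0$, whose dimension is at least $r$ by \eqref{eq:bound}. Hence $K=Z_\g(x)\oplus0\subseteq D$, and the proof of Theorem~\ref{thm:main} applies.
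\end{remark}

\subsection{Structure of the flows and leaves}
Formula \eqref{eq:B} also integrates the system. For $x\in\Sreg$, Lemma~\ref{lem:split} provides a unique $a_i(x)\in\g$ with
\[
\langle a_i(x),z+[x,y]\rangle=\lambda_i(z)\qquad\text{for all }(y,z)\in\g\oplus V.
\]
Let $Z_G(x)^\circ$ denote the identity component of the stabilizer of $x$ in $G$.

\begin{corollary}\label{cor:flows}
The vector field $H_{p_i}$ is complete, with flow $(g,x)\mapsto(\exp(ta_i(x))g,x)$, $t\in\mathbb{C}$. The leaf of $\Freg$ through $(g,x)$ is $Z_G(x)^\circ g\times\{x\}$.
\end{corollary}

\begin{proof}
By \eqref{eq:B}, we have $H_{p_i}=(a_i(x),0)$ at $(g,x)$ for every $g$, which gives the flow. By Lemma~\ref{lem:split}, $\dim Z_\g(x)=r$. Thus $Z_G(x)^\circ g\times\{x\}$ is a closed, connected, $r$-dimensional submanifold of an $r$-dimensional fibre of $\Phi$, and hence a component of that fibre.
\end{proof}

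The second assertion agrees with the description of the full fibres obtained in \cite[Prop.~9]{CR} from Kostant's theorem. For related computations on the universal centralizer, see \cite[Sect.~3.2]{CrooksToda}.

\subsection{Other moment maps}
The proof of Theorem~\ref{thm:main} applies locally in the more general setting of \cite[Thm.~14]{CR} (see also \cite[Thm.~2]{CrooksEquivariant}). Let $G$ act holomorphically on a nonempty holomorphic symplectic manifold $(X,\omega)$ of pure dimension, and write $a_X(q):=\frac{d}{dt}\big|_{t=0}\exp(ta)\cdot q$ for $a\in\g$ and $q\in X$. Assume that the action is locally free, so that each map $a\mapsto a_X(q)$ is injective. Assume also that it has an equivariant moment map $\mu:X\rightarrow\g$, so that
\begin{equation}\label{eq:moment}
\omega(a_X(q),u)=\langle a,d\mu(u)\rangle,\qquad d\mu(a_X(q))=[a,\mu(q)]
\end{equation}
for all $u\in T_qX$. Now put $D:=\{a_X(q):a\in\g\}$ and $K:=\ker(d_q\mu)$. The first identity gives $K=D^\omega$, which has dimension $\dim X-n$. Thus $\mu$ is a submersion, and the components of its fibres form a foliation $\mathcal{F}_\mu$.

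\begin{theorem}[Crooks--Rayan]\label{thm:general}
The following are equivalent:
\begin{itemize}
\item[(i)] $(X,\mathcal{F}_\mu)$ is an abstract integrable system;
\item[(ii)] the leaves of $\mathcal{F}_\mu$ are isotropic;
\item[(iii)] $\dim X=n+r$ and $\mu(X)\subseteq\greg$.
\end{itemize}
When they hold, the system has rank $r$.
\end{theorem}

\begin{proof}
Since $K^\omega=D$, condition (ii) says that $K\subseteq D$ at every point. The second identity in \eqref{eq:moment} gives $K\cap D\cong Z_\g(\mu(q))$. As in \cite{CR}, (ii) is therefore equivalent to
\[
\dim Z_\g(\mu(q))=\dim X-n\qquad\text{for all }q\in X.
\]
The open set $\mu(X)$ meets the dense set $\greg$, so this is equivalent to (iii). In that case $\dim K=r$.

If $f$ is a first integral, then $\omega(H_f,K)=df(K)=0$. Hence (i) implies (ii). Conversely, assume (ii), and choose a submanifold $N$ through $q$ with $T_qX=D\oplus T_qN$. The action map $G\times N\rightarrow X$ is biholomorphic near $(e,q)$. Coordinates on $N$ thus give functions near $q$ whose differentials form a basis of the annihilator of $D$ at each point. Since $D^\omega=K\subseteq D$, the proof of Theorem~\ref{thm:main} applies to these functions and yields (i).
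\end{proof}

\end{document}
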